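\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\as}{\mathfrak{s}}
\newcommand{\at}{\mathfrak{t}}
\newcommand{\am}{\mathfrak{m}}
\newcommand{\ac}{\mathfrak{c}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}

\begin{document}

\title{Twisted Weyl groups and formality of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian group of automorphisms of a connected compact
Lie group $G$, and let $K$ be the identity component of $G^A$. Amann
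and Kollross conjectured that the action of $K$ on $G/K$ is
equivariantly formal. We extend An's twisted Weyl group from cyclic
to abelian groups, and we settle this question. The space $G/K$
is always formal. The action is equivariantly formal except in seven
configurations, of types $E_6$, $E_7$ and $E_8$, and each of them
occurs. In particular the conjecture fails for $E_6/SU(3)$, with
$A=(\ZZ/2\ZZ)^3$. We also determine the compact Lie groups $A$ for
which equivariant formality holds for every $G$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a group acting by automorphisms on a connected compact Lie
group $G$, and let $K=G_0^A$ be the identity component of the fixed
subgroup. If $A$ has order two, then $G/K$ is a symmetric space. It is
classical that such a space is formal in the sense of Sullivan.
Goertsches \cite{Go} proved that the isotropy action of $K$ on $G/K$
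is \emph{equivariantly formal}, which means that
$H_K^*(G/K)\to H^*(G/K)$ is surjective. (Cohomology is taken with real
coefficients.)

Finite abelian groups $A$ give the generalized symmetric spaces of
Lutz \cite{Lu}. For cyclic $A$, formality is due to St\k{e}pie\'n
\cite{St} and Kotschick--Terzi\'c \cite{KT}, and equivariant formality
to Goertsches and Hagh Shenas Noshari \cite{GN}. Both properties are
known for $(\ZZ/2\ZZ)^2$ \cite{AK,No} and for
$\ZZ/2\ZZ\times\ZZ/k\ZZ$ \cite{No}. Amann and Kollross \cite{AK}
conjectured that the isotropy action is equivariantly formal for every
abelian $A$. By \cite{CF}, this would imply that $G/K$ is formal. In
this paper we decide both questions for all abelian groups.

Suppose $A$ is abelian. Let $\g_1$ be a simple ideal of the Lie
algebra $\g$ of $G$, let $A_1$ be its stabilizer in $A$, and let
$\as_1$ be a maximal abelian subalgebra of $\g_1^{A_1}$. We call
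$\g_1$ \emph{critical} in the following cases:
\begin{itemize}
\item $\g_1$ has type $E_6$, $\dim\as_1=2$, and the nonzero weights of
$\as_1$ on $\g_1$ do not form a root system of type $G_2$;
\item $\g_1$ has type $E_7$ and $\dim\as_1\in\{2,3\}$;
\item $\g_1$ has type $E_8$ and $\dim\as_1\in\{2,4\}$.
\end{itemize}

\begin{theorem}\label{T:main}
Let $A$ be an abelian group acting on a connected compact Lie group
$G$, and let $K=G_0^A$. Then\\
(i) $G/K$ is formal;\\
(ii) the isotropy action of $K$ on $G/K$ is equivariantly formal if
and only if $\g$ has no critical ideal.
\end{theorem}

Critical ideals fall into seven configurations, and each is realized
by a finite group $A$ (Proposition \ref{P:exist}). So the conjecture
is false in general, although it holds whenever $G$ has no factor of
type $E$. Two counterexamples are $E_6/SU(3)$ with $A=(\ZZ/2\ZZ)^3$
and $E_8/G_2$ with $A=(\ZZ/3\ZZ)^3$. These two groups account for all
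failures among compact abelian Lie groups.

\begin{theorem}\label{T:groups}
For a compact Lie group $A$, the following are equivalent.\\
(a) For every continuous action of $A$ on a connected compact Lie
group $G$, the isotropy action on $G/G_0^A$ is equivariantly formal.\\
(b) $A$ is abelian, and $\pi_0(A)$ contains neither $(\ZZ/2\ZZ)^3$ nor
$(\ZZ/3\ZZ)^3$.\\
The conclusion of (a) also holds for every abelian group generated by
two elements.
\end{theorem}

The proofs use a group related to a construction of An \cite{An}. To compute the
nonabelian cohomology of a cyclic group, he replaced the Weyl group of
$K$ by the group of twisted conjugations that preserve a maximal torus
$S$ of $K$. The definition makes sense for any $A$. Put
\begin{align*}
N_A(S)&=\{g\in G\mid gSa(g)^{-1}=S\ \text{for all } a\in A\},\\
Z_A(S)&=\{g\in G\mid gta(g)^{-1}=t\ \text{for all } a\in A,\ t\in S\},
\end{align*}
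and $W(G,A,S)=N_A(S)/Z_A(S)$. Taking linear parts maps this
\emph{twisted Weyl group} to $\Wb=N_G(S)/Z_G(S)$, the group that
controls the fixed points of $S$ on $G/K$.

\begin{theorem}\label{T:weyl}
If $A$ is abelian, then $W(G,A,S)\to\Wb$ is surjective, and $\Wb$ is
the Weyl group of the root system formed by the nonzero weights of $S$
on $\g$.
\end{theorem}

That these weights form a root system is known in the theory of fine
gradings \cite{El}. Theorem \ref{T:weyl} reduces Theorem \ref{T:main}
to a question on restricting invariant polynomials from $\g$ to the
Lie algebra of $S$. Such restrictions have been studied by Helgason
\cite{He2} for real forms, and by Richardson \cite{Ri} and
Douglass--R\"ohrle \cite{DR} for centres of Levi subalgebras. Four of
our seven tori are the ones behind Helgason's exceptional spaces
EIII, EIV, EVII and EIX. Formality needs information beyond
surjectivity of the restriction, so we compute what we need directly.

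Section 2 contains a criterion for the two kinds of formality. In
Section 3 we prove Theorem \ref{T:weyl} and show that the position of
$S$ in $G$ is described by a Tits index. Invariant polynomials are
treated in Section 4, where we also construct the counterexamples.
Theorems \ref{T:main} and \ref{T:groups} are proved in Section 5.

\section{A preliminary criterion}

In this section $K$ is any closed connected subgroup of a connected
compact Lie group $G$. Let $S$ be a maximal torus of $K$, with Lie
algebra $\as$, and put $n=\dim S$, $r=\operatorname{rank}G$. The Weyl
group $W_K$ of $K$ is a subgroup of $\Wb=N_G(S)/Z_G(S)$.

Let $P=\RR[\as]$, and let $I\subset P^{\Wb}$ be the algebra of
restrictions to $\as$ of the $G$-invariant polynomials on $\g$. Let
$J$ be the ideal of $P^{\Wb}$ generated by the homogeneous elements of
$I$ of positive degree. Their only common zero in $\as_\CC$ is $0$, so
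$$\delta=\dim P^{\Wb}/J$$
is finite. By induction on the degree, $\delta=1$ if and only if
$I=P^{\Wb}$.

The next result is in substance due to Shiga \cite{Sh} and
Carlson--Fok \cite{CF}. We prove the form that we use.

\begin{proposition}\label{P:criterion}
Suppose that $\Wb$ is generated by reflections and that $J$ is
generated by $n$ homogeneous elements. Then $G/K$ is formal, and
$$\dim H^*(G/K)=\delta\cdot\dim H^*((G/K)^S).$$
The isotropy action is equivariantly formal if and only if $\delta=1$.
\end{proposition}

\begin{proof}
Let $f_1,\dots,f_r\in I$ be the restrictions of basic invariants of
$G$. By Cartan's theorem \cite{GHV}, the differential algebra
$$P^{W_K}\otimes\Lambda(z_1,\dots,z_r),\qquad dz_i=f_i,$$
with the degrees in $P$ doubled, is a model of $G/K$. By the graded
Nakayama lemma we may assume that $f_1,\dots,f_n$ generate $J$. Both
$P^{\Wb}$ and $P^{W_K}$ are polynomial rings in $n$ variables, and the
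second is free of rank $[\Wb:W_K]$ over the first. As $\delta$ is
finite, $f_1,\dots,f_n$ is a regular sequence in both rings.

For $i>n$ write $f_i=\sum_{j\le n}h_{ij}f_j$, and replace $z_i$ by the
closed element $z_i-\sum_{j\le n}h_{ij}z_j$. The model becomes the
tensor product of the Koszul complex of $f_1,\dots,f_n$ with an
exterior algebra having zero differential. It therefore maps
quasi-isomorphically onto
$$P^{W_K}/(f_1,\dots,f_n)\otimes\Lambda(z_{n+1},\dots,z_r),\qquad d=0.$$
So $G/K$ is formal, and $\dim H^*(G/K)=\delta\,[\Wb:W_K]\,2^{r-n}$.

By the conjugacy of maximal tori in $K$, we have
$(G/K)^S=N_G(S)/N_K(S)$. This space has $[\Wb:W_K]$ components. Each is
diffeomorphic to $Z_G(S)/S$, a connected compact Lie group of rank
$r-n$. Hence $\dim H^*((G/K)^S)=[\Wb:W_K]\,2^{r-n}$.

Finally, the action of $K$ is equivariantly formal if and only if that
of $S$ is. By Borel's localization theorem, this happens exactly when
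$G/K$ and $(G/K)^S$ have the same total Betti number
\cite[Chapters III and IV]{Hs}.
\end{proof}

\section{Twisted Weyl groups associated with abelian groups}

From now on $A$ is abelian and $K=G_0^A$, unless stated otherwise.
Since $S$ is a maximal torus of $K$,
\begin{equation}\label{E:fixed}
\text{every vector of $\g_\CC$ fixed by both $A$ and $S$ lies in
$\as_\CC$.}
\end{equation}
We regard weights as real linear forms, so that the weight space
$\g_\alpha\subset\g_\CC$ is defined by $[H,X]=i\alpha(H)X$ for
$H\in\as$. Let $\Sigma$ be the set of nonzero weights.

If $g\in N_A(S)$, then $ga(g)^{-1}\in S$ for all $a\in A$, and hence
$gSg^{-1}=S$. Also $Z_A(S)\subset G^A\cap Z_G(S)$. This defines the
homomorphism $W(G,A,S)\to\Wb$.

\begin{proof}[Proof of Theorem \ref{T:weyl}]
Let $\alpha\in\Sigma$. The space $\g_\alpha$ is stable under $A$. It
lies in $[\g,\g]_\CC$, where $A$ acts by unitary operators because it
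preserves the Killing form $\kappa$. As $A$ is abelian, it has a common
eigenvector $X\ne0$ in $\g_\alpha$. The conjugate $\bar X$ has weight
$-\alpha$ and the inverse eigenvalues. By \eqref{E:fixed}, the real
vector $H_\alpha=i[X,\bar X]$ lies in $\as$. For $H\in\as$ we have
$$\kappa(H,H_\alpha)=-\alpha(H)\,\kappa(X,\bar X),
\qquad \kappa(X,\bar X)\neq0.$$
Thus $H_\alpha\ne0$. Since $\kappa$ is definite on $[\g,\g]$, it
follows that $\alpha(H_\alpha)\ne0$.

The vectors $H_\alpha$, $X+\bar X$ and $i(X-\bar X)$ therefore span a
copy of $\mathfrak{su}(2)$ which centralizes $\ker\alpha$. Let $U$ be
the corresponding subgroup, and let $g\in U$ invert the circle
$S_\alpha=\exp\RR H_\alpha$. Then $g$ acts on $\as$ as a reflection
with mirror $\ker\alpha$. An element $a\in A$ fixes $H_\alpha$ and
multiplies $X$ by a scalar of modulus one. So it acts on $U$ as
conjugation by some $t\in S_\alpha$, and
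$$a(g)=tgt^{-1}=t^2g,\qquad gSa(g)^{-1}=St^{-2}=S.$$
Hence $g\in N_A(S)$.

These reflections preserve $\Sigma$. By the representation theory of
$\mathfrak{su}(2)$, the set $\Sigma$ is a root system in its span,
possibly not reduced. Its Weyl group lies in the image of $W(G,A,S)$
and is transitive on the chambers of $\as$.

It remains to see that an element $w\in\Wb$ which preserves a chamber
is trivial. As $\Wb$ is finite, $w$ fixes a point $H$ of that open
chamber. The centralizer of $H$ in $G$ is connected and has the same
Lie algebra as $Z_G(S)$. So it equals $Z_G(S)$, and $w=1$.
\end{proof}

\begin{remark}
The elements $g$ just constructed need not be fixed by $A$. If $A$ is
generated by a nontrivial automorphism of $G=SU(2)$, then $K=S$ and
$W_K$ is trivial, whereas $\Wb$ has order two.
\end{remark}

For the rest of this section $\g$ is simple. Write the Lie algebra of
$Z_G(S)$ as $\ac\oplus\am$, with $\ac$ its centre and $\am$
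semisimple. By \eqref{E:fixed},
\begin{equation}\label{E:levi}
\ac^A=\as,\qquad \am^A=0.
\end{equation}
Let $\at\supset\as$ be a maximal abelian subalgebra of $\g$. Fix a
point $H_0$ in an open chamber of $\as$, and choose simple roots $\Pi$
of $(\g,\at)$ which are nonnegative on $H_0$. The subset $\Pi_0$ of
those vanishing on $\as$ is a system of simple roots of $\am$. For
$a\in A$, let $a_*$ be the diagram automorphism of $\at$ given by the
class of $a$ in $\Out(\g)$.

\begin{lemma}\label{L:torus}
The set $\Pi_0$ is stable under all $a_*$, and $\as$ consists of the
vectors of $\at$ which are annihilated by $\Pi_0$ and fixed by all
$a_*$.
\end{lemma}

\begin{proof}
For $a\in A$, choose $z\in Z_G(S)$ such that $\Ad(z)\circ a$ preserves
$\at$ and $\Pi_0$. This automorphism fixes $H_0$, so it preserves the
set of all positive roots. Hence it acts on $\at$ as $a_*$. Since
$\Ad(z)$ is trivial on $\ac$, the maps $a$ and $a_*$ agree there. Now
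$\ac$ is the annihilator of $\Pi_0$ in $\at$, and \eqref{E:levi}
applies.
\end{proof}

Recall from \cite{Ti} that the \emph{index} of a semisimple group over
a field consists of its Dynkin diagram, the subdiagram of the
anisotropic kernel, and the Galois action on the diagram. The
construction in the next proof comes from the theory of loop torsors
\cite{GP}.

\begin{proposition}\label{P:index}
The triple $(\Pi,\Pi_0,\{a_*\})$ is the index of an absolutely simple
algebraic group over a field of characteristic zero, whose relative
root system is $\Sigma$.
\end{proposition}

\begin{proof}
The closure of the image of $A$ in $\Aut(\g)$ is a compact abelian Lie
group. It has a finite subgroup $B$ with the same fixed subalgebra and
the same image in $\Out(\g)$ as $A$. Then \eqref{E:levi} holds for
$B$. Choose generators $\chi_1,\dots,\chi_m$ of the character group of
$B$, and let $B$ act on $E=\CC(u_1,\dots,u_m)$ by
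$b(u_j)=\chi_j(b)u_j$. Then $E$ is Galois over $F=E^B$, with group
$B$.

Let $\mathcal G$ be the adjoint group over $F$ with Lie algebra
$(\g_\CC\otimes E)^B$. The Galois group acts on its Dynkin diagram
through the image of $B$ in $\Out(\g)$. Since $B$ fixes $S$ pointwise,
$S$ defines a split torus of $\mathcal G$. We must show that this is a
maximal split torus. As $\ac^B=\as$, it is the maximal split torus in
the centre of its centralizer. So it suffices to show that the derived
group of the centralizer is anisotropic.

If it is not, then $(\am_\CC\otimes E)^B$ contains a nonzero nilpotent
element. After multiplication by an element of $F$, this is a
polynomial in the $u_j$ with coefficients in $\am_\CC$. Its leading
coefficient $X$ for the lexicographic order is a nonzero nilpotent
element, and an eigenvector of $B$. But
$[X,\bar X]\in\am_\CC^B=0$. So the real and imaginary parts of $X$
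commute, and $X$ is semisimple. This is a contradiction.
\end{proof}

\section{Twisted Weyl groups and invariant polynomials}

In this section $\g$ is simple. Suppose that $n\geq2$ and
$\as\ne\at$. Suppose also that $\g$ is exceptional, or that some $a_*$
is a triality automorphism of $D_4$. By Proposition \ref{P:index} and
\cite[Table II]{Ti}, we are then in one of the cases below. The simple
roots are numbered as in Bourbaki, and the last column will be
explained shortly. Rows 5--11 are exactly the cases in which $\g$ is
critical.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{r|l|l|l|l|c}
 & index & $\Pi\setminus\Pi_0$ & $\am$ & $\Sigma$ & $\mu$\\ \hline
1 & ${}^3D_{4,2}^{2}$ & all & $0$ & $G_2$ & 3\\
2 & ${}^1E_{6,2}^{16}$, ${}^2E_{6,2}^{16''}$ & $2,4$ & $2A_2$ & $G_2$ & 9\\
3 & ${}^2E_{6,4}^{2}$ & all & $0$ & $F_4$ & 2\\
4 & $E_{7,4}^{9}$ & $1,3,4,6$ & $3A_1$ & $F_4$ & 4\\ \hline
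5 & ${}^1E_{6,2}^{28}$ & $1,6$ & $D_4$ & $A_2$ & \\
6 & ${}^2E_{6,2}^{16'}$ & $1,2,6$ & $A_3$ & $BC_2$ & \\
7 & $E_{7,2}^{31}$ & $1,6$ & $D_4+A_1$ & $BC_2$ & \\
8 & $E_{7,3}^{28}$ & $1,6,7$ & $D_4$ & $C_3$ & 8\\
9 & $E_{8,2}^{66}$ & $1,8$ & $D_6$ & $BC_2$ & \\
10 & $E_{8,2}^{78}$ & $7,8$ & $E_6$ & $G_2$ & \\
11 & $E_{8,4}^{28}$ & $1,6,7,8$ & $D_4$ & $F_4$ & 8
\end{tabular}
\end{center}

In the rows where $\mu$ is given, the long roots of $\Sigma$ have
multiplicity one. Indeed, the simple root joined to the affine node
lies outside $\Pi_0$ and is fixed by all $a_*$, and the highest root
of $\g$ is the only root in which it has coefficient $2$. The number
$\mu$ is the multiplicity of the short roots, found by counting the
roots of $\g$ outside $\am$. In row 11, for example,
$240-24=24+24\mu$.

\begin{proposition}\label{P:invariants}
If $\g$ is not critical, then $I=P^{\Wb}$. If $\g$ is critical, then
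$I\ne P^{\Wb}$, but $I$ contains all but one member of a system of
basic invariants of $\Wb$. In both cases $J$ is generated by $n$
homogeneous elements.
\end{proposition}

\begin{proof}
The last assertion follows from the others: modulo $n-1$ basic
invariants, $P^{\Wb}$ becomes a polynomial ring in one variable.

If $\as=\at$, then $I=P^{\Wb}$ by Chevalley's restriction theorem. If
$n=0$, there is nothing to prove. If $n=1$, then $\Wb=\{\pm1\}$ by
Theorem \ref{T:weyl}, and the Killing form generates $P^{\Wb}$. So we
assume $n\ge2$ and $\as\ne\at$.

\emph{Classical types without triality.} The group $\Wb$ permutes the
weights of $\as$ on the standard representation $V$, preserving their
multiplicities. The power sums of these weights lie in $I$.

Suppose first that $\g$ has type $A$ and that all $a_*$ are trivial.
By Lemma \ref{L:torus} there are $n+1$ distinct weights $y_j$ on $V$,
subject to a single linear relation. The set $\Sigma$ consists of
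their differences, so it has $(n+1)!$ chambers. By Theorem
\ref{T:weyl}, $\Wb$ is the full permutation group of the $y_j$. Their
multiplicities are therefore equal, and their power sums generate
$P^{\Wb}$.

In the other classical cases, Lemma \ref{L:torus} defines $\as$ by
equations $x_j=\pm x_k$ and $x_j=0$ in the standard coordinates of
$\at$. So the nonzero weights on $V$ are $\pm y_1,\dots,\pm y_n$, where
the $y_j$ are coordinates on $\as$, and $\Wb$ consists of signed
permutations. The set $\Sigma$ contains $y_j\pm y_k$ for $j\ne k$. By
Theorem \ref{T:weyl}, all the $\pm y_j$ have the same multiplicity
$d$. Moreover $\Sigma$ contains $y_j$ or $2y_j$, unless $\g$ has type
$D$, $d=1$, and $0$ is not a weight on $V$. That exception means
$\as=\at$. Hence $\Wb$ contains all signed permutations, and
$P^{\Wb}$ is generated by the sums $\sum_jy_j^{2k}$, which lie in $I$.

\emph{The cases in the table.} The Killing form gives a basic
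invariant of degree $2$ in $I$. For even $k$, the algebra $I$ also
contains
$$p_k=\sum_{\alpha\in\Sigma}(\dim\g_\alpha)\,\alpha^k.$$

Let $\Sigma$ have type $G_2$ or $F_4$, and put $c=3$ or $c=2$
accordingly. Let $L_k$ and $S_k$ be the sums of $k$-th powers of the
long and of the short roots. The $L_k$ are basic invariants for
$k=2,6$ in type $G_2$, and for $k=2,6,8,12$ in type $F_4$
\cite{Me}. (In type $G_2$ this is immediate, since the long roots form
a regular hexagon.) The symmetry of the Coxeter graph is an orthogonal
involution which normalizes $\Wb$ and takes $L_k$ to $c^{k/2}S_k$. It
acts by $\pm1$ on the one-dimensional space of indecomposable
invariants of degree $k$. So, modulo decomposable invariants,
$$p_k=L_k+\mu S_k\equiv(1\pm\mu c^{-k/2})L_k .$$
Thus $p_k$ is indecomposable if $\mu\ne c^{k/2}$. For $k>2$ the values
of $c^{k/2}$ are $27$ in type $G_2$, and $8,16,64$ in type $F_4$.
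Hence $I=P^{\Wb}$ in rows 1--4. In row 11, $I$ contains basic
invariants of degrees $2$, $8$ and $12$.

In row 8 the roots are $\pm2y_j$ and $\pm y_j\pm y_k$. With
$s_k=y_1^k+y_2^k+y_3^k$ we find
$$p_6=128s_6+16(30s_2s_4-26s_6)=480s_2s_4-288s_6.$$
So $I$ contains basic invariants of degrees $2$ and $6$. In the other
critical rows $n=2$, and the Killing form suffices.

It remains to show that $I\ne P^{\Wb}$ in rows 5--11. The degrees of
$G$ are
\begin{gather*}
E_6:\ 2,5,6,8,9,12;\qquad E_7:\ 2,6,8,10,12,14,18;\\
E_8:\ 2,8,12,14,18,20,24,30.
\end{gather*}
The group $\Wb$ has a basic invariant of degree $3$ in row 5, of
degree $4$ in rows 6--9, and of degree $6$ in rows 10 and 11. In each
row this number is not a degree of $G$. So every element of $I$ of
that degree is decomposable in $P^{\Wb}$.
\end{proof}

\begin{proposition}\label{P:exist}
Each of rows 5--11 is realized by a finite abelian subgroup $A$ of
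$\Aut(\g)$. One may take $A\cong(\ZZ/2\ZZ)^3$ in row 5, and
$A\cong(\ZZ/3\ZZ)^3$ in row 10.
\end{proposition}

\begin{proof}
Consider a row other than row 10, and define $\as\subset\at$ by the
conditions of Lemma \ref{L:torus}. Let $w_0$ be the longest element of
the Weyl group of $\Pi_0$. Let $\gamma$ be the nontrivial diagram
automorphism in row 6, and the identity otherwise. Then $w_0\gamma$ is
$1$ on $\as$ and $-1$ on its orthogonal complement $\as^\perp$ in
$\at$. Lift it to an automorphism $\theta$ of $\g$ of finite order.

Let $A$ be generated by $\theta$ and by the inner automorphisms
$\lambda(-1)$, where $\lambda$ runs through the coweights lying in
$\as^\perp$. Since $\theta(\lambda)=-\lambda$, the group $A$ is finite
and abelian. It fixes $\as$ pointwise.

Every root $\beta$ of $\am$ has odd pairing with one of these
coweights. If $\beta$ belongs to a component of rank at least two, a
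suitable coroot of that component will do. The only other case is
$\beta=\pm\alpha_7$ in row 7, where we take the coweight
$\frac12(\alpha_2^\vee+\alpha_5^\vee+\alpha_7^\vee)$. It follows that
the centralizer of $\as$ in $\g^A$ is $\at^\theta=\as$. So $\as$ is
maximal abelian in $\g^A$, as required.

For the last assertion we use the decompositions given by Tits's
construction,
$$\mathfrak e_6=\g_2\oplus\mathfrak{su}(3)\oplus
(V_7\otimes\mathfrak{su}(3)),\qquad
\mathfrak e_8=\g_2\oplus\mathfrak f_4\oplus(V_7\otimes V_{26}).$$
Here $V_7$ and $V_{26}$ are the smallest nontrivial representations of
$G_2$ and $F_4$.

The sign changes of the standard basis of the octonions which are
automorphisms form a subgroup $(\ZZ/2\ZZ)^3\subset G_2$. It acts on
$V_7$ by its seven nontrivial characters. So it has no nonzero fixed
vector in $V_7$ or in $\g_2\subset\Lambda^2V_7$. Its fixed algebra in
$\mathfrak e_6$ is $\mathfrak{su}(3)$, and $\Sigma$ has type $A_2$.
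This is row 5.

The $(\ZZ/3\ZZ)^3$-grading of the Albert algebra gives a subgroup
$(\ZZ/3\ZZ)^3\subset F_4$ with no nonzero fixed vector in $V_{26}$ or
in $\mathfrak f_4$ \cite[Chapter 5]{EK}. Its fixed algebra in
$\mathfrak e_8$ is $\g_2$, and $\Sigma$ has type $G_2$. This is row
10.
\end{proof}

\begin{remark}
For $E_6/SU(3)$ the failure can be read off directly. Here $\Wb=W_K$
and $P^{\Wb}=\RR[c_2,c_3]$. All roots in $\Sigma$ have multiplicity
$8$, so $p_6$ is not divisible by $c_2$. As $E_6$ has no cubic
invariant, $J=(c_2,c_3^2)$. The total Betti number of $G/K$ is
therefore $32$. The fixed set of $S$ is a group of type $D_4$, whose
total Betti number is $16$.
\end{remark}

\section{Twisted Weyl groups and equivariant formality}

We now return to an arbitrary connected compact Lie group $G$.

\begin{proof}[Proof of Theorem \ref{T:main}]
Decompose $\g$ as the sum of its centre and of the sums of the
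$A$-orbits of simple ideals. Then $\as$ decomposes accordingly, $\Wb$
is a direct product, and $P^{\Wb}$ and $I$ are tensor products. On the
central summand $\Wb$ is trivial and $I=P$.

Consider an orbit $\g_1,\dots,\g_m$, and let $A_1$ be the stabilizer of
$\g_1$. Identify each $\g_j$ with $\g_1$ by an element of $A$. The
fixed algebra of $A$ in $\g_1\oplus\dots\oplus\g_m$ is the diagonal
copy of $\g_1^{A_1}$, and the corresponding summand of $\as$ is the
diagonal copy of some $\as_1$. Restriction of invariants to this
diagonal gives the same algebra $I$ as for $(\g_1,\as_1)$. The group
$\Wb$ is also the same, because an inner automorphism preserves the
diagonal exactly when its components preserve $\as_1$ and agree on it.

By Theorem \ref{T:weyl}, $\Wb$ is generated by reflections. By
Proposition \ref{P:invariants}, applied to one ideal in each orbit,
$J$ is generated by $n$ homogeneous elements, and $I=P^{\Wb}$ if and
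only if no ideal is critical. Both assertions now follow from
Proposition \ref{P:criterion}.
\end{proof}

For Theorem \ref{T:groups} we need two lemmas on abelian groups
without fixed vectors. For inner automorphisms the first is contained
in \cite{BFM}.

\begin{lemma}\label{L:two}
Let $\am_1$ be a compact simple Lie algebra of rank at least $3$. Let
$\sigma,\tau$ be commuting automorphisms of $\am_1$ with no common
nonzero fixed vector. Then $\am_1$ has type $A$, and $\sigma,\tau$ are
inner.
\end{lemma}

\begin{proof}
An automorphism of a nonzero semisimple Lie algebra has a nonzero
fixed vector. Since $\tau$ has none in $\fa=\am_1^\sigma$, the algebra
$\fa$ is abelian.

We use the structure theory of a single automorphism
\cite[Chapter X, \S5]{He1}. Let $\sigma_0$ be the diagram automorphism
in the outer class of $\sigma$. Then $\dim\fa$ is the rank of
$\am_1^{\sigma_0}$ (see also \cite[Theorem 1.3]{An}), and this is at
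least $2$. For each common eigenvector of $\sigma$ and $\fa$, with
eigenvalue $\zeta$ and weight $\alpha\ne0$, consider the hyperplanes in
$\fa$ defined by $\zeta e^{i\alpha(H)}=1$. They are the mirrors of an
irreducible affine Weyl group, whose linear part is the Weyl group of
$\am_1^{\sigma_0}$. Its alcoves are simplices.

Since $\am_1^\sigma=\fa$, the origin lies on no mirror. The map $\tau$
permutes the mirrors, so it preserves the alcove containing the
origin. If it had two orbits on the vertices, it would fix two
distinct barycentres. Hence it is transitive on the vertices, and so on
the nodes of the affine Coxeter graph.

This graph has at least three nodes, so it cannot be a tree. It is
therefore of type $\widetilde A$. If $\sigma_0\ne1$, the Weyl group of
$\am_1^{\sigma_0}$ has type $B_k$ with $k\ge2$, $F_4$ or $G_2$. So
$\sigma_0=1$ and $\am_1$ has type $A$. By symmetry, $\tau$ is inner as
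well.
\end{proof}

\begin{lemma}\label{L:primes}
Let $\am_1$ be compact simple of type $A_3$, $D_4$, $D_6$ or $E_6$. If
a finite abelian subgroup $B\subset\Aut(\am_1)$ has no nonzero fixed
vector, then $|B|$ has no prime divisor $p\geq5$.
\end{lemma}

\begin{proof}
Suppose $b\in B$ has prime order $p\ge5$, and let $M$ be the adjoint
group of $\am_1$. As $p$ does not divide $|\Out(\am_1)|$, the Sylow
$p$-subgroup of $B$ lies in $M$. The prime $p$ is good for $M$ and does
not divide $|\pi_1(M)|$. So $Z_M(b)$ is connected and is the
centralizer of a torus \cite{Ste}. Since $M$ is adjoint, the centre $C$
of $Z_M(b)$ is a torus, and it contains $b$.

The group $B$ normalizes $C$. Its Sylow $p$-subgroup lies in $Z_M(b)$
and so acts trivially on $C$. Thus $B$ acts on $\Lambda=\pi_1(C)$
through a group of order prime to $p$. It fixes the nonzero element of
$\Lambda/p\Lambda$ corresponding to $b$. By averaging,
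$\Lambda^B\ne0$. So $B$ fixes a nonzero vector in the Lie algebra of
$C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:groups}]
Let $A$ be abelian, and suppose that the isotropy action is not
equivariantly formal. By Theorem \ref{T:main} there is a critical ideal
$\g_1$, with stabilizer $A_1$. By the table, the corresponding algebra
$\am$ has a unique simple ideal $\am_1$ of rank at least $3$, and it
has type $A_3$, $D_4$, $D_6$ or $E_6$. Let $B$ be the image of $A_1$ in
$\Aut(\am_1)$. By \eqref{E:levi}, $B$ has no nonzero fixed vector. In
type $A_3$ it contains an outer automorphism, because in row 6 some
$a_*$ exchanges $\alpha_3$ and $\alpha_5$.

By Lemma \ref{L:two}, $B$ is not generated by two elements. As $B$ is
a subquotient of the abelian group $A$, neither is $A$. This proves the
last assertion of the theorem.

Suppose in addition that $A$ is a compact Lie group acting
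continuously. Its identity component preserves $\g_1$ and acts there
through a torus of inner automorphisms. The Lie algebra of that torus
is central in $\g_1^{A_1}$, so it lies in $\as_1$ and acts trivially on
$\am_1$. Hence $B$ is a subquotient of $\pi_0(A)$. By Lemma
\ref{L:primes}, $B$ is the product of a $2$-group and a $3$-group, and
one of the two needs at least three generators. So $\pi_0(A)$ contains
$(\ZZ/2\ZZ)^3$ or $(\ZZ/3\ZZ)^3$. This proves that (b) implies (a).

Conversely, let $A$ be abelian and let $\pi_0(A)$ contain one of these
two groups. Then that group is also a quotient of $A$. By Proposition
\ref{P:exist} and Theorem \ref{T:main}, (a) fails.

Finally, let $A$ be nonabelian. It has an irreducible unitary
representation $V$ of dimension $d\ge2$. Let $A$ act on $G=SU(d+1)$ by
conjugation through $V\oplus\CC$. By Schur's lemma, $K=S$ is the circle
$\{\mathrm{diag}(z,\dots,z,z^{-d})\}$. A nonzero element of $\as$ is
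not conjugate to its negative, so $\Wb$ is trivial. The algebra $I$
contains a nonzero quadratic form and no nonzero linear form. Thus $J$
is principal and $\delta=2$. By Proposition \ref{P:criterion}, (a)
fails again.
\end{proof}

\end{document}
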